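\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ob}{\mathrm{ob}}

\begin{document}

\title[Versal deformation rings of non-prime characteristic]
{Versal deformation rings of non-prime characteristic and
$\Z/3\times\Z/3$-actions on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\Z/3\times\Z/3$, and let $X$ be a $G$-cover of the projective line over an
algebraically closed field of characteristic $3$. Suppose $X$ has one branch point and a
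single ramification break $m\equiv -1 \bmod 243$. We prove that $(X,G)$ always lifts to an
Artinian ring of characteristic $9$, although the general such pair does not lift to
characteristic $0$. The versal deformation ring of the general pair therefore has
characteristic $3^n$ with $1<n<\infty$. This solves a problem of Cornelissen and M\'ezard,
who asked for a curve with automorphisms whose deformation ring has characteristic
neither $0$ nor $p$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $X$ be a connected smooth projective curve over an algebraically closed field $k$ of
characteristic $p>0$, and let $G$ be a finite group acting faithfully on $X$. The lifting
problem asks whether $(X,G)$ is the reduction of a curve with $G$-action in characteristic
$0$. The answer is yes for tame actions by Grothendieck's theory, and for cyclic groups by
the work of Obus--Wewers \cite{OW} and Pop \cite{pop}. For other groups there are
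obstructions, found by Bertin \cite{bertin}, Green--Matignon \cite{GM}, Brewis--Wewers
\cite{BW} and Chinburg--Guralnick--Harbater \cite{CGH}. See \cite{obus} for a survey, and
\cite{yang,MPT} for recent work on elementary abelian groups.

A finer invariant comes from the versal deformation ring $R(X,G)$ of Bertin and M\'ezard
\cite{BM}. Let $\nu(X,G)$ be the characteristic of this ring. It is $0$ exactly when
$(X,G)$ lifts to characteristic $0$. Otherwise it is the largest characteristic of a local
Artinian ring to which $(X,G)$ lifts. Cornelissen and M\'ezard proved in \cite{CM} that
$\nu(X,G)\in\{0,p\}$ for all weakly ramified actions, and hence for all actions on ordinary
curves. This led to the following question, which was posed in 2004 as
\cite[Problem 3.1]{leiden} and again in \cite[\S4]{CM}.

\begin{question}
\label{qu:main}
Is there a pair $(X,G)$ such that $\nu(X,G)=p^n$ with $1<n<\infty$?
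\end{question}

As Cornelissen points out in \cite[Remark 3.7]{leiden}, a negative answer would reduce the
lifting problem to finding one lift over one Artinian ring of characteristic $p^2$. The
obstructions listed above concern lifts to characteristic $0$, and they give no lower
bound for $\nu(X,G)$. To our knowledge, no non-liftable action has been shown to lift to
any ring in which $p\neq0$.

In this paper, we answer Question \ref{qu:main} positively. Let $p=3$, let
$G=\Z/3\times\Z/3$, and let $m$ be a positive integer prime to $3$. Let $\cM_m$ be the
variety of pairs $f=(f_1,f_2)$ of polynomials of degree $m$ in $x^{-1}$ which involve no
exponent divisible by $3$ and whose leading coefficients are linearly independent over
$\F_3$. For $f\in\cM_m(k)$, let $X_f$ be the smooth projective model of the curve
\begin{equation}
\label{eq:AS}
y_1^3-y_1=f_1,\qquad y_2^3-y_2=f_2 .
\end{equation}
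It has genus $4m-4$, and $G$ acts on it by translating $y_1$ and $y_2$.

\begin{thm}
\label{thm:main}
Let $k$ be algebraically closed of characteristic $3$, let $G=\Z/3\times\Z/3$, and suppose
$m\equiv-1\bmod 243$.
\begin{itemize}
\item[i.] For every $f\in\cM_m(k)$, the pair $(X_f,G)$ lifts to a local Artinian ring of
characteristic $9$.
\item[ii.] There is a dense open subset $\cM_m^\circ$ of $\cM_m$ such that for every
$f\in\cM_m^\circ(k)$ we have $\nu(X_f,G)=3^n$ with $1<n<\infty$.
\end{itemize}
\end{thm}

In particular, an action which lifts to characteristic $p^2$ need not lift to
characteristic $0$. We do not determine the exponent $n$, and our construction is specific
to the prime $3$.

Part (ii) follows from part (i) and a dimension count. The proof of part (i) is by
contradiction. If $3=0$ in $R(X_f,G)$, then $3$ is a linear combination of the equations
which express the group relations. We turn such a combination into a linear functional
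$\mu$ on polynomials in $x$, with $\mu(1)=1$, which is defined over any family deforming
$X_f$. We then split the branch point of $X_f$ into many points, most of which have break
$11$. A general action with break $11$ lifts over a regular local ring of dimension $2$ in
which $3$ is, modulo higher powers of a parameter $\pi$, a unit multiple of $\pi^{20}x$.
This forces $\mu$ to annihilate a polynomial of small degree vanishing at the branch
points. Finally, we let the branch points collide at a moving position $T$. For $m=242$,
the resulting family depends only on $T^{27}$, whereas $\mu$ gives an equation of degree
$22$ for $T$. This is impossible.

The lifts for break $11$ start from a pencil of quartics which occurs in the work of
Matignon, Pagot and Turchetti \cite{MPT} on the spaces of logarithmic differential forms
studied by Pagot in \cite{pagot}. We check good reduction by comparing discriminants, as in
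the criterion of Kato used in \cite{GM}.

By the local-global principle, Theorem \ref{thm:main} has the following consequence for
actions of arbitrary finite groups.

\begin{cor}
\label{cor:global}
Let $k$ be as in Theorem \ref{thm:main}, and let a finite group $\Gamma$ act faithfully on
a connected smooth projective curve $X$ over $k$. Suppose every wildly ramified point has
inertia group $\Z/3\times\Z/3$ and a single ramification break, congruent to $-1$ modulo
$243$. Then $(X,\Gamma)$ lifts to a local Artinian ring of characteristic $9$. If one of
these local actions is isomorphic to that of $X_f$ for some $f\in\cM_m^\circ(k)$, then
$\nu(X,\Gamma)=3^n$ with $1<n<\infty$.
\end{cor}

In \S\ref{s:prelim}, we recall the deformation theory we need and compare two kinds of
obstruction classes. In \S\ref{s:eleven}, we study actions with break $11$. In
\S\ref{s:functional}, we construct the functional $\mu$. Theorem \ref{thm:main} and
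Corollary \ref{cor:global} are proved in \S\ref{s:proof}.

\section{Preliminaries}
\label{s:prelim}

From now on, $k\subseteq K$ are algebraically closed fields of characteristic $3$ and
$G=\Z/3\times\Z/3$. We write $W(K)$ for the ring of Witt vectors over $K$, and we put
$W_2(K)=W(K)/(9)$ and $W=W(k)$. Deformation functors over $K$ are defined on local
Artinian $W(K)$-algebras with residue field $K$. A local action is a faithful action
$\rho$ of a finite group on $K[[t]]$ by $K$-algebra automorphisms. A lift of $\rho$ to $A$
is an action on $A[[t]]$ by $A$-algebra automorphisms which reduces to $\rho$. We write
$R(\rho)$ for the versal deformation ring of $\rho$.

\begin{prop}
\label{prop:localglobal}
{\rm \cite[Thm. 3.3.4 and Cor. 3.3.5]{BM}}
Let a finite group $\Gamma$ act faithfully on a connected smooth projective curve $X$ over
$K$, and let $\rho_1,\ldots,\rho_r$ be the local actions at representatives of the orbits of
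ramified points. The morphism from the deformation functor of $(X,\Gamma)$ to the product
of the deformation functors of the $\rho_i$ is smooth. In particular, any lifts of
$\rho_1,\ldots,\rho_r$ to $A$ come from a lift of $(X,\Gamma)$ to $A$, and $R(X,\Gamma)$ is
a power series ring over the completed tensor product of the $R(\rho_i)$.
\end{prop}

Suppose $G$ acts on a smooth affine curve $Y$ over a ring $A$, and let
$\Theta=\mathrm{Der}_A(\mathcal{O}(Y))$. Let $A'\to A$ be a surjection whose kernel $N$ has
square zero. The curve $Y$ and each $\sigma\in G$ lift to $A'$. The failure of the lifted
automorphisms to satisfy the group law is a $2$-cocycle with values in
$\Theta\otimes_AN$. Its class is the obstruction to lifting the action. This construction
is compatible with change of the extension $A'\to A$ and with completion, and it applies
equally to local actions. Note that if $g\in\mathcal{O}(Y)$, then the trace
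$\sum_{\sigma\in G}\sigma(g)$ annihilates $\HH^2(G,\Theta\otimes_AN)$, because
multiplication by it is the norm of an endomorphism of $\Theta\otimes_AN$.

Let $\rho$ be a local action of $G$ with $K[[t]]^G=K[[x]]$. We write $\HH^2(\rho)$ for the
$K[[x]]$-module $\HH^2(G,K[[t]]\frac{d}{dt})$, and we use the following notation.
\begin{itemize}
\item $o(\rho)\in\HH^2(\rho)$ is the obstruction to lifting $\rho$ to $W_2(K)$.
\item $E(\rho)\subseteq\HH^2(\rho)$ is the $K$-span of the obstructions to extending to
$K[\pi]/(\pi^{e+1})$ a lift of $\rho$ to $K[\pi]/(\pi^e)$, for all $e\ge1$ and all such
lifts.
\end{itemize}
Here the kernels are identified with $K$ by means of their generators $3$ and $\pi^e$.

We say that $\rho$ has a single break $m$ if $\sigma(t)-t$ has order $m+1$ for all
$\sigma\neq1$. Equivalently, all four cubic subextensions of $K((t))/K((x))$ have break
$m$. The different then has exponent $8(m+1)$, so the image of the trace is generated by
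$x^{\lfloor 8(m+1)/9\rfloor}$ (see \cite[Ch. III, \S3 and Ch. IV]{serre}). In particular,
\begin{equation}
\label{eq:break2}
x^2\,\HH^2(\rho)=0\qquad\mbox{if $\rho$ has a single break $2$.}
\end{equation}

The next lemma relates $o(\rho)$ to $E(\rho)$.

\begin{lemma}
\label{lem:twisted}
Let $S=W(K)[[\pi]]$, let $e\ge1$, and let $\varphi\in S[[x]]$ have image
$\overline{\varphi}$ in $K[[x]]$. Put $A=S[[x]]/(3-\pi^e\varphi)$. Suppose $G$ acts by
$A$-algebra automorphisms on a finite flat $A$-algebra $B$, and that $B/\pi B$ is
equivariantly isomorphic to the $K[[x]]$-algebra $K[[t]]$. Then
$\overline{\varphi}\,o(\rho)\in E(\rho)$.
\end{lemma}

\begin{proof}
Lifting $t$ to $B$ gives a surjection $S[[t]]\to B$. Let $\tilde\varphi$ be a preimage of
$\varphi$. The ring $S[[t]]/(3-\pi^e\tilde\varphi)$ is regular of dimension $2$ and $B$
has dimension $2$, so the two rings are isomorphic. By lifting $\sigma(t)$, we lift each
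$\sigma\in G$ to an $S$-algebra automorphism $\tilde\sigma$ of $S[[t]]$. Then
$$\tilde\sigma\tilde\tau(t)-\widetilde{\sigma\tau}(t)
=(3-\pi^e\tilde\varphi)\,c_{\sigma,\tau}\qquad\mbox{with }c_{\sigma,\tau}\in S[[t]].$$
Reducing modulo $(9,\pi)$ shows that the images $\overline{c}_{\sigma,\tau}\in K[[t]]$
define a cocycle representing $o(\rho)$. Modulo $(3,\pi^e)$, the $\tilde\sigma$ define a
lift of $\rho$ to $K[\pi]/(\pi^e)$. Reducing modulo $(3,\pi^{e+1})$ shows that the
obstruction to extending this lift is $-\overline{\varphi}\,o(\rho)$.
\end{proof}

\section{Local actions with break $11$}
\label{s:eleven}

The goal of this section is the following result.

\begin{prop}
\label{prop:eleven}
Let $\rho$ be a local action of $G$ with a single break $11$, given by the equations
$(\ref{eq:AS})$ with $f_1,f_2\in x^{-12}K[[x]]$. Write $df_2/df_1=c_0+c_1x+\cdots$, and
suppose $c_0^4\neq1$ and $c_1\neq0$. Then $xK[[x]]\,o(\rho)\subseteq E(\rho)$.
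\end{prop}

We keep these hypotheses throughout the section. The index $i$ always runs over $\{1,2\}$.
We first describe the fields $K((x))(y_i)$ by Eisenstein polynomials.

\begin{lemma}
\label{lem:cubics}
The field $K((x))(y_i)$ is generated by a root of a polynomial
$$g_i(Y)=Y^3+b_iY^2+a_iY-x,\qquad
a_i=\sum_{d\ge8}a_{i,d}\,x^d,\quad b_i=\sum_{d\ge8}b_{i,d}\,x^d .$$
The coefficients $\alpha_i=a_{i,8}$ and $\beta_i=b_{i,8}$ satisfy $\alpha_1\alpha_2\neq0$,
$\alpha_2/\alpha_1\notin\F_3$ and $\beta_1/\alpha_1\neq\beta_2/\alpha_2$.
\end{lemma}

\begin{proof}
Since $K$ is algebraically closed, the norm from $K((x))(y_i)$ to $K((x))$ is surjective
\cite[Ch. X, \S7]{serre}. Let $w$ be an element of norm $x$, and let $g_i$ be its minimal
polynomial. Then $w$ is a uniformizer. The different is generated by $g_i'(w)=a_i-b_iw$ and
has exponent $24$. Hence $a_i$ has order $8$ in $x$, and $b_i$ has order at least $8$.

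After subtracting a multiple of $x^{-4}$ from $y_i$, we may assume that $f_i$ has a pole of
order $11$. This does not change $c_0$ or $c_1$, and now $y_i$ has order $-11$ in $w$. Let
$\sigma$ be the automorphism with $\sigma(y_i)=y_i+1$, and let $F=\sigma(w)-w$, which has
order $12$. We write $\sim$ for equality up to a factor in $1+w^{11}K[[w]]$. Then
$$1=\sigma(y_i)-y_i\sim F\,\frac{dy_i}{dw},\qquad
\frac{dx}{dw}\sim g_i'(w)=F\,(F+\sigma(F))\sim -F^2 .$$
Since $df_i=-dy_i$ and $w^3\sim x$, we obtain
$$(df_i/dx)^{-2}\sim-g_i'(w)^3\sim-(a_i^3-b_i^3x).$$
Therefore
$$\left(\frac{df_2}{df_1}\right)^2=\left(\frac{\alpha_1}{\alpha_2}\right)^3
\left(1+\left(\frac{\beta_2}{\alpha_2}-\frac{\beta_1}{\alpha_1}\right)^3x+\cdots\right),$$
and the last two assertions follow from $c_0^4\neq1$ and $c_1\neq0$.
\end{proof}

We will lift $g_1$ and $g_2$ to cubics with $12$ branch points each and only $16$ branch
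points altogether. To first approximation, these points are given by the roots of the
polynomial $P$ in the next lemma. The quartics in its proof come from the description of the
spaces $L_{12,2}$ in \cite{MPT}. We verify directly the properties that we use.

\begin{lemma}
\label{lem:quartics}
There are even polynomials $Q_1,Q_2\in K[z]$ of degree $4$, with leading coefficients
$q_1,q_2$, such that
$$P=Q_1^3Q_2-Q_1Q_2^3\qquad\mbox{and}\qquad V=Q_1Q_2'-Q_1'Q_2$$
have the following properties.
\begin{itemize}
\item[i.] $\deg P=16$, $\deg V=5$, the product $PV$ is separable, and $(Q_iV)''=0$.
\item[ii.] Let $\Delta$ be the leading coefficient of $P$, and let
$\omega_1,\ldots,\omega_{16}$ be its roots. Put $I_i=\{j\;|\;Q_i(\omega_j)\neq0\}$ and
$P_i=\prod_{j\in I_i}(z-\omega_j)=q_iP/(\Delta Q_i)$. Then
$P_i'(\omega_j)^2=\alpha_i^{-1}$ for all $j\in I_i$.
\end{itemize}
\end{lemma}

\begin{proof}
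Let $u=\alpha_2/\alpha_1\notin\F_3$, choose $v$ with $v^2=u$, and put
$$Q_1=v\left(z^4-(u^2-u-1)z^2+u^4\right),\qquad Q_2=z^4+(u^2+u-1)z^2+1 .$$
Then $\Delta=v(u-1)\neq0$. Direct calculation gives
\begin{align*}
V&=-v(u^2-1)\,z\left(z^4-(u^2+1)z^2+(u+1)^4\right),\\
(Q_1V)'&=-u^2(u^2-1)(u+1)\,(z^2+u^2+u)^3,\\
(Q_2V)'&=-v(u^2-1)(u+1)\,(z^2+u+1)^3,
\end{align*}
and
$$v^{-1}Q_1\cdot(z^2+u+1)-Q_2\cdot(z^2+u^2+u)=u(u+1)(u-1)^3 .$$
Hence $(Q_iV)''=0$, and
$$(PV)'=Q_1^3(Q_2V)'-Q_2^3(Q_1V)'=-u^5(u+1)^5(u-1)^{10}$$
is a non-zero constant $\theta$. This proves (i).

Let $j\in I_i$. The values $Q_1(\omega_j)$ and $Q_2(\omega_j)$ are linearly dependent over
$\F_3$. Thus at $\omega_j$ we have $P'=Q_1^3Q_2'-Q_2^3Q_1'=Q_i^2V$, and so
$(P'/Q_i)^2=P'V=\theta$. It follows that $P_i'(\omega_j)^2=\theta q_i^2/\Delta^2$. Since
$(q_1/q_2)^2=u$, the constant $\alpha_i\theta q_i^2/\Delta^2$ is independent of $i$.
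Replacing both $Q_i(z)$ by $Q_i(\lambda z)$ with $\lambda\in K^*$ preserves (i) and
multiplies this constant by $\lambda^{-22}$. So we can make it equal to $1$.
\end{proof}

Fix $U\in K[[x]]$ with $U(0)=1$. Given $z_j\in\omega_j+\pi K[[\pi]]$ for $1\le j\le16$ and
$\epsilon\in\pi K[[\pi]]$, let $T_{i,r}=\sum_{d=0}^{11}T_{i,r,d}\,Z^d$, for $r=1,2$, be
the polynomial over $K[[\pi]]$ determined by
\begin{equation}
\label{eq:interp}
T_{i,r}(z_j^3)=(1+\epsilon z_j^3)\,U(\pi^3z_j^3)\,z_j^r\qquad\mbox{for all }j\in I_i .
\end{equation}

\begin{lemma}
\label{lem:hensel}
We can choose $z_1,\ldots,z_{16}$ and $\epsilon$ so that $\epsilon/\pi$ is a unit and
\begin{equation}
\label{eq:system}
T_{i,2,d}=\pi^{3d-24}a_{i,d},\qquad T_{i,1,d}=-\pi^{3d-23}b_{i,d}
\qquad\mbox{for }8\le d\le11 .
\end{equation}
\end{lemma}

\begin{proof}
Put
$$M_{i,n}=\sum_{j\in I_i}\frac{(1+\epsilon z_j^3)\,U(\pi^3z_j^3)\,z_j^n}
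{\prod_{j'\in I_i\setminus\{j\}}(z_j-z_{j'})^3}.$$
By Lagrange interpolation,
$$T_{i,r}(Z)\Big/\prod_{j\in I_i}(Z-z_j^3)=\sum_{s\ge0}M_{i,3s+r}\,Z^{-s-1}.$$
Hence $(\ref{eq:system})$ is equivalent to a system of $16$ equations
\begin{equation}
\label{eq:moments}
M_{i,n}=C_{i,n}\qquad(1\le n\le11,\ 3\nmid n),
\end{equation}
where $C_{i,n}\in K[\pi,z_1^3,\ldots,z_{16}^3]$. Modulo $\pi^3$ we have
$C_{i,11}\equiv\alpha_i$, $C_{i,10}\equiv-\pi\beta_i$, and $C_{i,n}\equiv0$ for $n\le8$.

Consider the point $\pi=\epsilon=0$, $z_j=\omega_j$. By Lemma \ref{lem:quartics}(ii), at
this point $M_{i,n}=\alpha_i\sum_{j\in I_i}\omega_j^n/P_i'(\omega_j)$. This is $0$ for
$n\le10$ and $\alpha_i$ for $n=11$, so the point solves $(\ref{eq:moments})$. Let
$\kappa_i=\alpha_i\Delta/q_i$. Since cubes have derivative zero, the Jacobian matrix of
$(\ref{eq:moments})$ at this point has the entries
$$\frac{\partial M_{i,n}}{\partial z_j}
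=\kappa_i\,\frac{n\,\omega_j^{n-1}Q_i(\omega_j)}{P'(\omega_j)},\qquad
\frac{\partial M_{i,n}}{\partial\epsilon}
=\kappa_i\sum_{j=1}^{16}\frac{\omega_j^{n+3}Q_i(\omega_j)}{P'(\omega_j)} .$$
We claim that its $16$ rows are linearly independent.

Take a linear combination of the rows with coefficients $l_{i,n}$, and put
$L_i=\kappa_i\sum_nl_{i,n}z^n$. Its entries in the $z_j$-columns vanish if and only if
$Q_1L_1'+Q_2L_2'$ vanishes at all $\omega_j$. This polynomial has degree at most $14$, and
$Q_1,Q_2$ are coprime. So the condition says that $L_1'=DQ_2$ and $L_2'=-DQ_1$ for a
polynomial $D$ of degree at most $6$. Third derivatives vanish in characteristic $3$, so
$(DQ_i)''=0$. Write $D=gV$ with $g\in K(z)$. By Lemma \ref{lem:quartics}(i),
$$g''\cdot Q_iV+2g'\cdot(Q_iV)'=0\qquad\mbox{for }i=1,2 .$$
The Wronskian of $Q_1V$ and $Q_2V$ is $V^3\neq0$. Hence $g'=0$, and $g$ is a cube. Since
$V$ is separable of degree $5$ and $gV$ is a polynomial of degree at most $6$, the function
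$g$ is constant. Conversely, $D=V$ occurs, because $(Q_iV)''=0$ implies that $Q_iV$ has an
antiderivative.

It remains to compute the entry in the $\epsilon$-column when $D=V$. Write
$Q_i=q_iz^4+r_iz^2+\cdots$ and $V=V_5z^5+V_3z^3+\cdots$, so that $V_5=q_1r_2-q_2r_1$. Then
\begin{align*}
L_1&=V_5q_2z^{10}-(V_5r_2+V_3q_2)z^8+\cdots,\\
-L_2&=V_5q_1z^{10}-(V_5r_1+V_3q_1)z^8+\cdots,
\end{align*}
and $J=Q_1L_1+Q_2L_2$ has leading term $V_5^2z^{12}$. The entry in question is therefore
$$\sum_{j=1}^{16}\frac{\omega_j^3J(\omega_j)}{P'(\omega_j)}=\frac{V_5^2}{\Delta}\neq0 .$$
This proves the claim. By Hensel's lemma, $(\ref{eq:moments})$ has a solution with
$z_j\equiv\omega_j$ and $\epsilon\equiv0$ modulo $\pi$. Taking the linear combination of
the equations $(\ref{eq:moments})$ which corresponds to $D=V$, we find
$$\frac{V_5^2}{\Delta}\,\epsilon\equiv-\pi\,(l_{1,10}\beta_1+l_{2,10}\beta_2)
=-\pi\,\frac{V_5q_1q_2}{\Delta}
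\left(\frac{\beta_1}{\alpha_1}-\frac{\beta_2}{\alpha_2}\right)\mod\pi^2 .$$
By Lemma \ref{lem:cubics}, $\epsilon/\pi$ is a unit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eleven}]
Let $S=W(K)[[\pi]]$. Lift the elements $z_j$ and $\epsilon_1=\epsilon/\pi$ of Lemma
\ref{lem:hensel} to $S$, and lift $U$ to $W(K)[[x]]$, keeping the same names. Put
$$\varphi=(\pi^2+\epsilon_1x)\,U(x),\qquad A=S[[x]]/(3-\pi^{20}\varphi).$$
Then $A$ is a complete regular local ring with parameters $\pi$ and $x$. We will construct
an $A$-algebra $B$ as in Lemma \ref{lem:twisted}. This gives $xU\,o(\rho)\in E(\rho)$, which
suffices because the series $U$ span $K[[x]]$.

Let $w_j=\pi z_j$ and $\mathfrak{p}_j=(x-w_j^3)A$. The ring $A/\mathfrak{p}_j$ is a
discrete valuation ring with uniformizer $\pi$, in which
\begin{equation}
\label{eq:three}
3=\pi^{22}(1+\pi\epsilon_1z_j^3)\,U(\pi^3z_j^3).
\end{equation}
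In particular, it has characteristic $0$. The $16$ primes $\mathfrak{p}_j$ are distinct.

Define $\tilde T_{i,r}\in S[Z]$ by the conditions $(\ref{eq:interp})$, and consider the
polynomials
$$\pi^{24}\,\tilde T_{i,2}(x/\pi^3)\qquad\mbox{and}\qquad
-\pi^{23}\,\tilde T_{i,1}(x/\pi^3)$$
over $S[1/\pi]$. For $d\le7$, their coefficients of $x^d$ lie in $\pi S$. For $8\le d\le11$,
they differ from lifts of $a_{i,d}$ and $b_{i,d}$ by elements of $3\pi^{-10}S$, by
$(\ref{eq:system})$. Since $3\in\pi^{20}A$, the two polynomials define elements of $A$,
which are congruent to $a_i$ and $b_i$ modulo $(\pi,x^{12})$. By $(\ref{eq:interp})$ and
$(\ref{eq:three})$, their images in $A/\mathfrak{p}_j$ are $3w_j^2$ and $-3w_j$ for
$j\in I_i$. After adding suitable multiples of $\prod_{j\in I_i}(x-w_j^3)$, we obtain
$\tilde a_i,\tilde b_i\in A$ such that $\tilde g_i=Y^3+\tilde b_iY^2+\tilde a_iY-x$
satisfies
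$$\tilde g_i\equiv g_i\mod\pi,\qquad\quad
\tilde g_i\equiv(Y-w_j)^3\mod\mathfrak{p}_j\quad\mbox{for }j\in I_i .$$

The second congruence shows that the discriminant of $\tilde g_i$ is divisible by
$\prod_{j\in I_i}(x-w_j^3)^2$. The first shows that its reduction modulo $\pi$ has order
$24$. So the quotient is a unit. All units of $A$ are squares, and $\tilde g_i$ is
irreducible because $g_i$ is. Hence $\tilde g_i$ defines a cyclic cubic extension of the
fraction field of $A$, which is unramified at all height one primes other than the
$\mathfrak{p}_j$.

Let $B$ be the integral closure of $A$ in the compositum of these two extensions. The
compositum is unramified at $\pi A$, with residue field $K((x))(y_1,y_2)=K((t))$. This
identifies its Galois group with $G$. Since $B$ is normal of dimension $2$ and $A$ is
regular, $B$ is free over $A$. Thus $B/\pi B$ is a $K[[x]]$-order in $K((t))$. The inertia
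group at $\mathfrak{p}_j$ is cyclic, because the residue characteristic is $0$, so it has
order at most $3$. The discriminant of $B$ over $A$ therefore divides
$\prod_{j=1}^{16}(x-w_j^3)^6$, and the discriminant of $B/\pi B$ has order at most $96$.
The discriminant of $K[[t]]$ has order $8\cdot12=96$. Hence $B/\pi B=K[[t]]$.
\end{proof}

\section{Deformation rings of characteristic $3$}
\label{s:functional}

Fix $m\ge2$. Let $\cH$ be the stack over $W$ which classifies smooth projective curves
$\cX$ with geometrically connected fibers of genus $4m-4$, together with a fiberwise
faithful action of $G$ and a $G$-invariant finite morphism $x:\cX\to\PP^1$ of degree $9$
which is \'etale over $\infty$. It is representable and of finite type over the moduli
stack of curves, so it is a Deligne--Mumford stack of finite type over $W$.

Given a geometric point of $\cH$, every lift of the curve with its $G$-action to a local
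Artinian ring $A$ extends to a point of $\cH(A)$. Indeed, the quotient of the lift by $G$ is
a smooth deformation of $\PP^1$ (see \cite[\S3.1]{bys}), and hence it is isomorphic to
$\PP^1_A$.

\begin{prop}
\label{prop:functional}
Let $\Lambda$ be a power series ring over $k$ in finitely many variables, and let
$\cX\in\cH(\Lambda)$. Suppose its closed fiber $X$ satisfies $\nu(X,G)=3$. Then there is a
$\Lambda$-linear map $\mu:\Lambda[x]\to\Lambda$ with $\mu(1)=1$ and the following property.

Let $\Lambda\to K$ be a $k$-algebra homomorphism to an algebraically closed field such that
$\cX_K\to\PP^1_K$ is totally ramified over each branch point. Suppose $\psi\in K[x]$
satisfies $\psi\,o(\rho)\in E(\rho)$ for the local action $\rho$ at each branch point.
Then $(\mu\otimes_\Lambda K)(\psi)=0$.
\end{prop}

\begin{proof}
Let $R$ be the local ring of an \'etale chart of $\cH$ at a point above $X$. The family
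$\cX$ is induced by a local homomorphism $R\to\Lambda$. Write $R=\tilde R/I$, where
$\tilde R$ is a local ring of an affine space over $W$. The pair $(X,G)$ lifts to every
Artinian quotient of $R$, so $3\in I$.

Let $Y$ be the preimage of $\mathbb{A}^1_R$ in the universal curve over $R$. Let
$\Theta=\mathrm{Der}_R(\mathcal{O}(Y))$, and let $(C^\bullet,\partial)$ be the standard
cochain complex of $G$ with values in $\Theta$. Its terms are finitely generated flat
$R[x]$-modules. The branch divisor of $Y$ is defined by a monic polynomial in $R[x]$. Over
its complement $Y$ is a $G$-torsor, so the trace is surjective there. Hence a power
$\delta$ of this polynomial is a trace, and $\delta$ annihilates
$\HH^2(G,\Theta\otimes_RN)$ for every $R$-module $N$. Let $\ob\in C^2\otimes_RI/I^2$ be an
obstruction cocycle for the extension $\tilde R/I^2\to R$.

\medskip
\noindent
\textit{Step 1. There is an $R$-linear map $h:C^2\to R$ such that $h(\partial C^1)=0$ and
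$(h\otimes1)(\ob)=3$ in $I/I^2$.}

The $R$-module $M=C^2/(\partial C^1+\delta C^2)$ is finitely generated. Let
$M^*=\mathrm{Hom}_R(M,R)$, and let $\mathrm{ev}:M^*\to I/I^2$ be evaluation on $\ob$.
Suppose $3$ is not in the image of $\mathrm{ev}$. Let $\mathcal{E}$ be the injective hull
of the $R$-module $k$. Then there is an $R$-linear map $\gamma:I/I^2\to\mathcal{E}$ with
$\gamma\circ\mathrm{ev}=0$ and $\gamma(3)\neq0$. The natural isomorphism
$M\otimes_R\mathcal{E}\cong\mathrm{Hom}_R(M^*,\mathcal{E})$ sends $(1\otimes\gamma)(\ob)$
to $\gamma\circ\mathrm{ev}=0$. So $(1\otimes\gamma)(\ob)$ vanishes in $M\otimes_RN$ for
some finitely generated submodule $N\subseteq\mathcal{E}$ containing the image of
$\gamma$. This means that
$$(1\otimes\gamma)(\ob)=\partial c+\delta c'\qquad
\mbox{with }c\in C^1\otimes_RN,\ c'\in C^2\otimes_RN .$$
Since $\delta$ is monic, it acts injectively on $C^3\otimes_RN$. Hence $c'$ is a cocycle,
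and $\delta c'$ is a coboundary.

It follows that the action on $Y$ lifts to the extension $R'$ of $R$ by $N$ obtained by
pushing out $\tilde R/I^2$ along $\gamma$. We have $3\neq0$ in $R'$, and hence in some
Artinian quotient of $R'$. All local actions of $X$ lift to this quotient. By Proposition
\ref{prop:localglobal}, this contradicts $\nu(X,G)=3$.

\medskip
\noindent
\textit{Step 2. Definition of $\mu$.}

Let $\tilde\Lambda$ be the power series ring over $W_2(k)$ in the same variables as
$\Lambda$. Lift $R\to\Lambda$ to a $W$-algebra homomorphism $\tilde R\to\tilde\Lambda$. It
induces a map $I/I^2\to3\tilde\Lambda\cong\Lambda$ which sends $3$ to $1$. Let
$o_\Lambda\in C^2\otimes_R\Lambda$ be the image of $\ob$, and define
$$\mu(\psi)=(h\otimes1)(\psi\,o_\Lambda)\qquad\mbox{for }\psi\in\Lambda[x].$$
By Step 1, $\mu(1)=1$.

\medskip
\noindent
\textit{Step 3. The vanishing property.}

Let $\Lambda\to K$ be as in the statement. The $K[x]$-module $\HH^2(G,\Theta\otimes_RK)$ is
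annihilated by $\delta$, so it is the direct sum of its completions $\HH^2(\rho)$ at the
branch points. The map $h$ induces a $K$-linear functional $h_K$ on it.

The homomorphism $\Lambda\to K$ lifts to $\tilde\Lambda\to W_2(\Lambda)\to W_2(K)$, where
the first map sends the variables to their Teichm\"uller representatives. Hence the class
$o_K$ of the image of $o_\Lambda$ is the obstruction to lifting the action on $Y_K$ to
$W_2(K)$. Its components are the classes $o(\rho)$. Since
$(\mu\otimes_\Lambda K)(\psi)=h_K(\psi\,o_K)$, it is enough to show that $h_K$ vanishes on
each $E(\rho)$.

Take a lift of one local action $\rho$ to $A=K[\pi]/(\pi^e)$, with obstruction
$\eta\in\HH^2(\rho)$, and take the trivial lifts of the other local actions. By
Proposition \ref{prop:localglobal}, they come from a point of $\cH(A)$ lifting $\cX_K$.
Since the chart is \'etale, this point is induced by a homomorphism $R\to A$ lifting
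$R\to K$. Lift it to a $W$-algebra homomorphism $\tilde R\to K[\pi]/(\pi^{e+1})$. The
induced map $I/I^2\to K\pi^e\cong K$ sends $3$ to $0$, and it sends $\ob$ to a cocycle
representing $\eta$. By Step 1, $h_K(\eta)=0$.
\end{proof}

\section{Versal deformation rings for the curves $X_f$}
\label{s:proof}

We now assume that $m+1=3\ell$ and $\ell=81r$ for a positive integer $r$. Let
$f\in\cM_m(k)$, and put $N_i=x^{3\ell}f_i$. Then $N_i\in xk[x]$ has degree less than
$3\ell$, and $N_1'(0),N_2'(0)$ are linearly independent over $\F_3$. Define
$$\Lambda=k[[s,u_0,\ldots,u_{\ell-1}]],\qquad
H=x^\ell+\sum_{d=0}^{\ell-1}u_d^3\,x^d,\qquad N=N_2+s^3x^2 .$$
Let $\cX$ be the normalization of $\PP^1_\Lambda$ in the extension given by
\begin{equation}
\label{eq:family}
y_1^3-y_1=N_1/H^3,\qquad y_2^3-y_2=N/H^3 .
\end{equation}
The point of the next lemma is that one cube root of the coefficients of $H$ is enough to
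make this family smooth, however large $\ell$ is.

\begin{lemma}
\label{lem:family}
The curve $\cX$ is smooth over $\Lambda$. It defines a point of $\cH(\Lambda)$ with closed
fiber $X_f$.
\end{lemma}

\begin{proof}
The cover is \'etale away from $H=0$, and the only closed point of $\PP^1_\Lambda$ on this
divisor is the point $x=0$ of the closed fiber. By excellence, normalization commutes with
completion at this point. So it suffices to show that the normalization of $\Lambda[[x]]$
in the extension $(\ref{eq:family})$ is a power series ring over $\Lambda$.

The element $w=Hy_1$ satisfies $w^3-H^2w=N_1(x)$. Since $N_1'(0)\neq0$, we have
$\Lambda[[x]][w]=\Lambda[[w]]$. We can write $H$ and $N$ as power series in $N_1$ whose
coefficients are cubes in $\Lambda$. Substituting $N_1=w^3-H^2w$ and using Taylor's
formula, we find $H_0,N_0\in\Lambda[[w]]$ with
$$H\equiv H_0^3\mod H^2,\qquad N\equiv N_0^3-H^2w\,(N_0')^3\mod H^4 ,$$
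where $N_0'=dN_0/dw$. The first congruence shows that $H_0^3/H$ is a unit and that
$H^{-1}-H_0^{-3}\in\Lambda[[w]]$. By the second, $y=y_2-N_0/H$ satisfies
$$y^3-y\in\frac{N_0-w\,(N_0')^3}{H}+\Lambda[[w]].$$
Hence $t=H_0y$ satisfies
$$t^3-H_0^2\,t=N_0-w\,(N_0')^3+H_0^3\,g\qquad\mbox{for some }g\in\Lambda[[w]].$$
Modulo the maximal ideal of $\Lambda$, the series $H_0$ has order $\ell$ in $w$, and the
right-hand side is $(c-c^3)w+\cdots$ with $c^3=N_2'(0)/N_1'(0)$. Since $c\notin\F_3$, we
can solve for $w$ as a power series in $t$. Thus $\Lambda[[w]][t]=\Lambda[[t]]$, and this
regular ring is the required normalization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For part (i), it is enough to show that $3\neq0$ in $R(X_f,G)$. Indeed, the quotient of
$R(X_f,G)/(9)$ by a large power of its maximal ideal then has characteristic $9$. Suppose
instead that $\nu(X_f,G)=3$. Let $\mu$ be the functional which Proposition
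\ref{prop:functional} attaches to the family of Lemma \ref{lem:family}.

We first split the branch point. Let $\Lambda'=k[[s,v_1,\ldots,v_{21r}]]$, and put
$$H_4=\prod_{j=1}^{20r}(x-v_j^3),\qquad H_1=\prod_{j=20r+1}^{21r}(x-v_j^3).$$
The polynomial $H_4^4H_1$ is monic of degree $\ell$, and its coefficients are cubes. So
there is a local $k[[s]]$-algebra homomorphism $\Lambda\to\Lambda'$ which sends $H$ to
$H_4^4H_1$. Let $K$ be an algebraic closure of the fraction field of $\Lambda'$.

Let $x_0=v_j^3$ be a root of $H_4^4H_1$, of multiplicity $e\in\{1,4\}$. Every non-trivial
$\F_3$-linear combination of $N_1'(x_0)$ and $N'(x_0)$ is a unit in $\Lambda'$. So every
non-trivial $\F_3$-linear combination of the right-hand sides of $(\ref{eq:family})$ has a
pole of order at most $3e$ at $x_0$, and its derivative has a pole of order exactly $3e$.
Hence $\cX_K$ is totally ramified over $x_0$, and the local action $\rho$ has a single break
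$3e-1$.

If $e=1$, then $(x-x_0)^2o(\rho)=0$ by $(\ref{eq:break2})$. Suppose $e=4$. The ratio of the
differentials of the right-hand sides of $(\ref{eq:family})$ is
$$\frac{N'}{N_1'}=\frac{N_2'}{N_1'}-s^3\,\frac{x}{N_1'} .$$
The function $x/N_1'$ and its derivative are both non-zero at $x_0$. So the value and the
derivative of this ratio at $x_0$ are non-constant polynomials in $s$ over $k[[v_j]]$, and
Proposition \ref{prop:eleven} applies with $x-x_0$ in place of $x$.

Therefore $\psi=H_4H_1^2$ satisfies $\psi\,o(\rho)\in E(\rho)$ at every branch point. By
Proposition \ref{prop:functional},
\begin{equation}
\label{eq:vanish}
(\mu\otimes_\Lambda\Lambda')(H_4H_1^2)=0\qquad\mbox{in }\Lambda' .
\end{equation}

We now let the branch points collide. Define $\Lambda'\to k[[s,v]]$ by
$v_j\mapsto\zeta_jv$, where the $\zeta_j$ run through the roots of $Z^r-1$, counted with
multiplicity, twenty times for $j\le20r$ and once for $j>20r$. Put $T=v^{3r}$. Then
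$$H_1\mapsto x^r-T,\qquad H_4\mapsto(x^r-T)^{20},\qquad
H\mapsto(x^r-T)^{81}=x^\ell-T^{81}.$$
So the composite $\Lambda\to k[[s,v]]$ sends $u_0$ to $-T^{27}$ and the other $u_d$ to $0$.
In particular, the image $\mu_d$ of $\mu(x^d)\in\Lambda$ lies in $k[[s,T^{27}]]$ for every
$d$. Equation $(\ref{eq:vanish})$ becomes
$$T^{22}+\sum_{d=1}^{22}\binom{22}{d}\,\mu_{dr}\,(-T)^{22-d}=0 .$$
No exponent of $T$ occurring in the sum is congruent to $22$ modulo $27$. This is a
contradiction, and part (i) follows.

For part (ii), let $\mathcal{Z}$ be the closure in $\cH$ of the generic fiber of $\cH$. In
characteristic $0$, every non-trivial inertia group has order $3$. By the Riemann--Hurwitz
formula, a cover classified by $\cH$ then has $8(m+1)/6=4\ell$ branch points, and there are
only finitely many such covers with given branch points. So the generic fiber of
$\mathcal{Z}$ has dimension at most $4\ell$. Since $\mathcal{Z}$ is flat and of finite type
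over $W$, the same is true of its special fiber $\mathcal{Z}_k$. Note that $\mathcal{Z}_k$
is stable under translations of $x$.

The variety $\cM_m$ is irreducible of dimension $4\ell$. The smooth projective model of the
generic curve $(\ref{eq:AS})$ is defined over a finite extension of the function field of
$\cM_m$. Spreading it out, we obtain a dense open subset $\mathcal{U}$ of $\cM_m$, a finite
surjection $\mathcal{U}'\to\mathcal{U}$ with $\mathcal{U}'$ irreducible, and a morphism
$\mathcal{U}'\to\cH_k$ which sends the points above $f$ to $X_f$. Translating $x$ extends
it to a morphism $\mathcal{U}'\times\mathbb{A}^1\to\cH_k$. This morphism has finite fibers,
since by Artin--Schreier theory the cover determines its branch point and the pair $f$. Its
source has dimension $4\ell+1$, so its image is not contained in $\mathcal{Z}_k$. By
stability under translations, the preimage of $\mathcal{Z}_k$ in $\mathcal{U}'$ is a proper
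closed subset. Let $\cM_m^\circ$ be the complement in $\mathcal{U}$ of its image.

Let $f\in\cM_m^\circ(k)$. Then $X_f$ does not lie in $\mathcal{Z}$, so some power of $3$
annihilates the local ring $R$ of an \'etale chart of $\cH$ at $X_f$. Every local Artinian
ring to which $(X_f,G)$ lifts is an $R$-algebra, and is annihilated by the same power of
$3$. Hence $\nu(X_f,G)\neq0$. Together with part (i), this proves part (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
By Artin--Schreier theory, each wild local action of $(X,\Gamma)$ is the local action of
some curve $X_f$. By Theorem \ref{thm:main}(i), it lifts to a local Artinian
$W_2(k)$-algebra of characteristic $9$. The ring $W_2(k)$ is self-injective, so it is a
direct summand of each of these algebras. Hence their tensor product $A$ over $W_2(k)$ also
has characteristic $9$. Since tame local actions lift to $W$, all local actions of
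$(X,\Gamma)$ lift to $A$. By Proposition \ref{prop:localglobal}, so does $(X,\Gamma)$.

Suppose one of the local actions $\rho$ is that of $X_f$ with $f\in\cM_m^\circ(k)$. By
Proposition \ref{prop:localglobal}, the ring $R(X,\Gamma)$ is an algebra over $R(\rho)$,
and $R(\rho)$ has characteristic $\nu(X_f,G)$. By Theorem \ref{thm:main}(ii), it follows
that $\nu(X,\Gamma)\neq0$.
\end{proof}

\end{document}
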